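\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Slice rigidity without isometry]{Slice rigidity of holomorphic maps without isometry: the sharp dimensional threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $F:\B^n\to\B^N$ be holomorphic, and suppose that at every point there is a $j$-dimensional subspace on which $dF$ shrinks the Kobayashi metric at most by a fixed factor. We prove that this forces $F$ to be a totally geodesic embedding if and only if $(n-j+1)(N-j+1)\le n$. No properness, boundary regularity or group action is assumed. The theorem of Cao--Mok on immersions and that of Koziarz--Mok on submersions between compact ball quotients are the equivariant versions of the two extreme cases. Outside this range we obtain counterexamples by bending Bloch maps into maps between balls. We also show, in any codimension, that equality in the Schwarz--Pick lemma on a set of positive measure forces $F$ to be rational and proper, and we give applications to strongly convex domains.
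\end{abstract}

\section{Introduction}

A holomorphic map $F:D\to G$ between bounded domains satisfies $F^*k_G\le k_D$, where $k_D,k_G$ are the infinitesimal Kobayashi metrics. Bracci, Kosi\'nski and Zwonek \cite{BKZ} asked when equality along a family of complex geodesics covering $D$ forces $F$ to be a biholomorphism, and called this \emph{slice rigidity}. They proved it for smooth strongly convex domains in $\C^2$, and in all dimensions for families through a common point. They left open the case of general families in the unit ball $\B^n$, $n\ge3$.

The purpose of this paper is to determine when such rigidity survives if equality is replaced by an arbitrary positive lower bound.

\begin{definition}
A holomorphic map $F:D\to G$ has \emph{uniform rank at least $j$, with constant $c>0$}, if for every $z\in D$ there is a $j$-dimensional complex subspace $V_z$ such that
\[
k_G(F(z);dF_z(v))\ge c\,k_D(z;v)\qquad\text{for all }v\in V_z .
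\]
\end{definition}

No regularity of $z\mapsto V_z$ is required. A map which is isometric on a family of complex geodesics covering $D$ satisfies the definition with $j=1$ and $c=1$.

The Kobayashi metric of the ball is Hermitian. Hence a holomorphic map $F:\B^n\to\B^N$ has singular values
\[
1\ge\lambda_1(F,z)\ge\dots\ge\lambda_{\min\{n,N\}}(F,z)\ge0,
\]
and uniform rank at least $j$ means $\inf_z\lambda_j(F,z)>0$. We call $F$ a \emph{totally geodesic embedding} if $N\ge n$ and $F$ equals $z\mapsto(z,0)$ up to automorphisms of the two balls. Our main result is the following.

\begin{theorem}\label{main}
Let $1\le j\le\min\{n,N\}$.
\begin{enumerate}
\item If $(n-j+1)(N-j+1)\le n$, then every holomorphic map $F:\B^n\to\B^N$ of uniform rank at least $j$ is a totally geodesic embedding. In particular, there is no such map when $N<n$.
\item If $(n-j+1)(N-j+1)>n$, then there is $c>0$ such that for every small $\epsilon>0$ some holomorphic map $F:\B^n\to\B^N$ satisfies
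\[
c\,\epsilon\le\lambda_j(F,z)\le\lambda_1(F,z)\le\epsilon\qquad\text{for all }z\in\B^n .
\]
\end{enumerate}
\end{theorem}

For self-maps of $\B^n$, a lower bound on slices of codimension $d$ therefore characterizes automorphisms exactly when $d+1\le\sqrt n$. For $j=n$, uniform immersions are rigid exactly when $N\le2n-1$. For $j=N<n$, there are no uniform submersions at all. For instance, if $n\ge2$, every holomorphic function $f:\B^n\to\B^1$ satisfies
\[
\inf_{z\in\B^n}\frac{(1-|z|^2)\big(\sum_i|\partial_if|^2-|\sum_iz_i\partial_if|^2\big)}{(1-|f|^2)^2}=0 .
\]

The closest earlier results assume a group action. Cao and Mok \cite{CM} proved that holomorphic immersions between compact quotients of $\B^n$ and $\B^N$ are totally geodesic if $N\le2n-1$; see also \cite{Mok} on the singularities of generically immersive maps. Koziarz and Mok \cite{KM} proved that, for $N<n$, no holomorphic submersion $\B^n\to\B^N$ is equivariant under a cocompact lattice. This extended a result of Liu \cite{Liu} for surfaces. These theorems rest on identities between Chern classes of the quotient, which are not available here. The singular values of an equivariant map are invariant under the lattice, so Theorem~\ref{main} gives both results at once, together with all the intermediate ranks.

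\begin{corollary}\label{lattice}
Let $F:\B^n\to\B^N$ be holomorphic and equivariant with respect to a homomorphism from a cocompact lattice of $\Aut(\B^n)$ to $\Aut(\B^N)$. If $F$ is not a totally geodesic embedding, then $\{\rank dF\le r\}\ne\emptyset$ whenever $0\le r<\min\{n,N\}$ and $(n-r)(N-r)\le n$.
\end{corollary}

That is, every degeneracy locus of non-negative expected dimension is non-empty. Fulton and Lazarsfeld \cite{FL} proved such a statement for maps of vector bundles on projective varieties when the bundle of homomorphisms is ample. In our case this bundle is in general not even semipositive.

Part (2) of Theorem~\ref{main} comes from a deformation result which shows that small Bloch maps can be bent into the ball. For holomorphic $f:\B^n\to\C^N$, let $\lambda_i(f,z)$ be the singular values of $df_z$ with respect to the Kobayashi metric of $\B^n$ and the Euclidean metric of $\C^N$. Let $\|f\|:=\sup_z\lambda_1(f,z)$ be the Bloch seminorm.

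\begin{theorem}\label{bloch}
There are $\epsilon_0,C>0$, depending only on $n$ and $N$, with the following property. For every holomorphic $f:\B^n\to\C^N$ with $\|f\|\le\epsilon_0$ there is a holomorphic $F:\B^n\to\B^N$ such that
\[
|\lambda_i(F,z)-\lambda_i(f,z)|\le C\|f\|^2\qquad\text{for all }i\text{ and all }z\in\B^n .
\]
\end{theorem}

In one variable, self-maps of the disc can be built from holomorphic data by solving the Gauss curvature equation, as in the work of Kraus \cite{Kr}. In several variables the corresponding system is overdetermined.

Part (1) of Theorem~\ref{main} is reduced to the case of equality in the Schwarz--Pick lemma, which we treat in every codimension.

\begin{theorem}\label{equality}
Let $n\ge2$ and let $F:\B^n\to\B^N$ be holomorphic. Suppose that the set $\{z:\lambda_1(F,z)=1\}$ has Hausdorff dimension larger than $2n-1$. Then $F$ is a rational proper map, and in particular $N\ge n$. If $N\le2n-2$, then $F$ is a totally geodesic embedding.
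\end{theorem}

Both numbers are optimal. Write $z=(z',z_n)$. The map $(z'/\sqrt{1-z_n^2},0)$ is not proper, and it is isometric on the slices $z_n=t$, $t\in(-1,1)$. The Whitney map $(z',z_nz',z_n^2)$ into $\B^{2n-1}$ is isometric on all the slices $z_n=\text{const}$.

The set in Theorem~\ref{equality} is always a disjoint union of totally geodesic subballs, see Chen, Liu and Nie \cite[Proposition 4.7]{CLN}. Huang, Ji and Xu \cite{HJX} proved rationality for proper maps which are $C^2$ up to the boundary and linear fractional on an affine plane through each point. Their proof, like ours, passes through a holomorphic extension across a piece of the sphere.

The scaling argument of \cite{BKZ} carries these results over to strongly convex domains.

\begin{corollary}\label{convex}
Let $n\ge2$ and $N\le n$, and let $D\subset\C^n$, $G\subset\C^N$ be smooth bounded strongly convex domains. Let $F:D\to G$ be holomorphic. Then $N=n$ and $F$ is a biholomorphism in each of the following cases:
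\begin{itemize}
\item[a)] $F$ has uniform rank at least $j$, where $1\le j\le N$ and $(n-j+1)(N-j+1)\le n$;
\item[b)] $N=n$ and $F$ has uniform rank at least $1$ with constant $c_n$, where $c_n<1$ is a suitable number depending only on $n$.
\end{itemize}
\end{corollary}

Case b) contains an affirmative answer to the question left open in \cite{BKZ}. By Theorem~\ref{main}(2), $c_n$ cannot be taken arbitrarily small. We do not know its best value. Nor do we know whether the inequality in Corollary~\ref{lattice} is sharp, since our examples are not equivariant.

Let us sketch the proof of Theorem~\ref{main}(1). By a normal family argument we may assume that the distance from $dF$ to the linear maps of rank less than $j$ attains its minimum. Near a minimum point this distance is controlled by a Schur complement of the Jacobian matrix, which is a holomorphic map into a space of dimension $(n-j+1)(N-j+1)$. If this number is at most $n$, the projectivized Schur complement has level sets of positive dimension. The curvature of the two balls traps these level sets near the subball on which $F$ is an isometry, and this contradicts the maximum principle unless $\lambda_j\equiv1$. Theorem~\ref{equality} then applies.

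\section{The proof of Theorem~\ref{equality}}

We write $B_r$ for the Euclidean ball of center $0$ and radius $r$. The Kobayashi metric of the unit ball is given by the Hermitian matrix
\begin{equation}\label{metric}
g_z=(1-|z|^2)^{-1}(I-zz^*)^{-1},
\end{equation}
so the $\lambda_i(F,z)$ are the singular values of $g_{F(z)}^{1/2}F'(z)g_z^{-1/2}$. To \emph{recenter} $F$ at $z$ means to replace it by $\psi\circ F\circ\phi$, where $\phi,\psi$ are automorphisms with $\phi(0)=z$ and $\psi(F(z))=0$. By the Schwarz lemma, if $F(0)=0$ then $|F(z)|\le|z|$, and
\begin{equation}\label{schwarz}
|F'(0)v|=|v|\quad\Longrightarrow\quad F(\zeta v)=\zeta F'(0)v\quad\text{whenever }\zeta v\in\B^n .
\end{equation}

We use two classical theorems, both for $n\ge2$.
\begin{itemize}
\item If a non-constant holomorphic map $\B^n\to\B^N$ extends holomorphically near a boundary point and maps an open piece of $\partial\B^n$ into $\partial\B^N$, then it is rational, proper, and holomorphic near $\overline{\B^n}$ (Forstneri\v c \cite[Theorem 1.4]{Fo}, Cima--Suffridge \cite{CS}; for $N\le n$, add zero components).
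\item A proper holomorphic map $\B^n\to\B^N$ which is holomorphic near $\overline{\B^n}$ is a totally geodesic embedding if $N\le2n-2$ (Faran \cite{Fa}; see also Huang \cite{Hu}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{equality}]
The set $\{\lambda_1=1\}$ is the zero set of the real analytic function $\det(g-F^*g)$. By hypothesis it is therefore all of $\B^n$. Near a point where $g-F^*g$ has maximal rank, its kernel contains a nowhere vanishing real analytic vector field $v(z)$. After recentering, we may assume that this point is $0$, that $F(0)=0$ and that $v(0)=e_1$.

Automorphisms of the ball are linear fractional. Thus, by \eqref{schwarz}, $F$ is linear fractional on the line through $z$ with direction $v(z)$:
\begin{equation}\label{moebius}
F(z+\zeta v(z))=F(z)+\frac{\zeta}{1-\mu(z)\zeta}\,F'(z)v(z),\qquad\mu(0)=0 .
\end{equation}
The function $\mu$ is real analytic, because $F''(z)(v,v)=2\mu F'(z)v$ and $F'(z)v\ne0$.

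Expand $v$ and $\mu$ as power series in $(z,\bar z)$. Then \eqref{moebius} is an identity of convergent power series in $(z,\bar z,\zeta)$, and we may set $\bar z=0$ in it. We obtain \emph{holomorphic} germs $V$ and $m$, with $V(0)=e_1$ and $m(0)=0$, which satisfy \eqref{moebius} in place of $v$ and $\mu$. For $z=(0,y)$, $y\in\C^{n-1}$, put
\[
\alpha(\zeta,y):=z+\zeta V(z),\qquad\beta(\zeta,y):=F(z)+\frac{\zeta}{1-m(z)\zeta}F'(z)V(z).
\]
Both maps are holomorphic for $|\zeta|<2$ and small $y$. For fixed $y$, the set of those $\zeta$ with $\alpha(\zeta,y)\in\B^n$ is convex and contains $0$. Hence $F\circ\alpha=\beta$ wherever $\alpha\in\B^n$.

The Jacobian determinant of $\alpha$ at $(\zeta,0)$ is a polynomial in $\zeta$ equal to $1$ at $\zeta=0$. So it does not vanish at some $\zeta_0$ with $|\zeta_0|=1$. Then $\beta\circ\alpha^{-1}$ extends $F$ holomorphically to a neighborhood of $\zeta_0e_1\in\partial\B^n$.

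If $|F(\xi)|<1$ at some $\xi\in\partial\B^n$ in this neighborhood, then \eqref{metric} gives $\lambda_1(F,z)\to0$ as $z\to\xi$, which is impossible. Hence $F$ maps an open piece of $\partial\B^n$ into $\partial\B^N$, and the two theorems quoted above conclude the proof.
\end{proof}

\section{The proof of Theorem~\ref{bloch}}

We shall correct $df$ to a flat $\mathfrak u(N,1)$-connection by a fixed point argument in the style of Kuranishi's deformation theory. This requires a bounded homotopy operator for $d$ which respects types.

For a differential form $\eta$ on $\B^n$ and $l=0,1$, let
\[
\|\eta\|_l:=\sup_{\phi\in\Aut(\B^n)}\|\phi^*\eta\|_{C^{l,1/2}(\overline{B_{1/2}})},
\]
and let $\mathcal B_l$ be the Banach space of forms with finite norm. Replacing the radius $1/2$ by any $r\in(0,1)$ gives an equivalent norm. The wedge product is bounded on $\mathcal B_l$, the operator $d:\mathcal B_1\to\mathcal B_0$ is bounded, and $\|df\|_1\le C\|f\|$ for holomorphic $f$ by the Cauchy estimates. In this section $C$ denotes constants depending only on $n$ and $N$.

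Let $\rho_t(z)=tz$, let $X$ be the real radial vector field, and let
\[
T\eta:=\int_0^1\rho_t^*(\iota_X\eta)\,\frac{dt}t .
\]
By the Poincar\'e lemma, $dT+Td=I$ on $C^1$ forms of positive degree. The next estimate is a form of the well-known existence of bounded primitives in negative curvature, cf. Gromov \cite{Gr}.

\begin{lemma}\label{radial}
On forms of degree at least $2$, the operator $T$ is bounded on $\mathcal B_0$ and on $\mathcal B_1$.
\end{lemma}

\begin{proof}
Fix $\phi\in\Aut(\B^n)$. Put $z=\phi(0)$ and $\delta_t=1-t^2|z|^2$, and choose automorphisms $\psi_t$ with $\psi_t(0)=tz$. The map $\chi_t=\psi_t^{-1}\circ\rho_t\circ\phi$ is a holomorphic self-map of $\B^n$ fixing $0$.

By \eqref{metric},
\[
\lambda_1(\rho_t,w)\le t\Big(\frac{1-|w|^2}{1-t^2|w|^2}\Big)^{1/2},
\]
and the right side is at most $Ct(\delta_1/\delta_t)^{1/2}$ for $w\in\phi(B_{3/4})$. By the Cauchy estimates, the derivatives of $\chi_t$ of orders $1,2,3$ obey the same bound on $\overline{B_{1/2}}$.

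The field $X$ is the real part of a holomorphic field, and its length on $\psi_t(B_{3/4})$ is at most $C/\delta_t$. So $\psi_t^*(\iota_X\eta)$ has $C^{l,1/2}(\overline{B_{1/2}})$-norm at most $C\delta_t^{-1}\|\eta\|_l$. This form has positive degree, and its pull-back by $\chi_t$ is $\phi^*\rho_t^*(\iota_X\eta)$. Therefore
\[
\|\phi^*T\eta\|_{C^{l,1/2}(\overline{B_{1/2}})}\le C\|\eta\|_l\int_0^1\delta_1^{1/2}\delta_t^{-3/2}\,dt=C\|\eta\|_l .\qedhere
\]
\end{proof}

\begin{lemma}\label{dbar}
There is a linear operator $K$, taking $(0,q)$-forms in $\mathcal B_0$ to $(0,q-1)$-forms for $q\ge1$, such that $dK$ is bounded on $\mathcal B_0$ and on $\mathcal B_1$, and
\begin{equation}\label{koppelman}
u=\dbar Ku+K\dbar u\qquad\text{for all $(0,q)$-forms }u\in\mathcal B_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $(\zeta,z)\in\B^n\times\B^n$ put
\[
\Psi=\frac{1-|\zeta|^2}{1-\langle z,\zeta\rangle},\qquad
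\Lambda=\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-\langle z,\zeta\rangle|^2},\qquad
\sigma=-\partial_\zeta\log\Lambda,
\]
and $\omega=\partial\dbar\log(1-|\zeta|^2)$. The contraction of $\sigma$ with the vector $\zeta-z$ equals $(1-\Lambda)/\Psi$.

We use the weighted Koppelman formula of Berndtsson and Andersson \cite{BA}, with weight $\Psi^m$ for a fixed large $m$, and with the section $(1-|\zeta|^2)(1-\langle\zeta,z\rangle)\sigma$; compare Charpentier \cite{Ch}. It states that \eqref{koppelman} holds for $(0,q)$-forms $u\in C^1(\overline{\B^n})$, $q\ge1$, with
\[
Ku(z)=\pm\int_{\zeta\in\B^n}u(\zeta)\wedge\Psi^{m+n}\,\mathsf k,\qquad
\mathsf k=\sum_{i=0}^{n-1}a_i\,\frac{\sigma\wedge(\dbar\sigma)^{n-1-i}\wedge\omega^i}{(1-\Lambda)^{n-i}} .
\]
Here the $a_i$ are constants, the sign depends on $q$, and $\dbar$ acts in both variables. There is no boundary term because the weight vanishes on the sphere. There is no projection term because $q\ge1$ and the weight is holomorphic in $z$.

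The form $\mathsf k$ is invariant under the diagonal action of $\Aut(\B^n)$, since $\Lambda$ and $\omega$ are. At $\zeta=0$ we have $1-\Lambda=|z|^2$, and $\sigma$ and $\dbar\sigma$ have polynomial coefficients. Hence
\begin{equation}\label{smooth}
\mathsf k(0,\cdot)\text{ has smooth coefficients on }\overline{\B^n}\setminus\{0\}.
\end{equation}

Fix $\phi\in\Aut(\B^n)$ and put $z_0=\phi(0)$. We estimate $\phi^*dKu$ on $\overline{B_{1/2}}$. With a fixed cut-off function transported by $\phi$, write $u=u_1+u_2$, where $u_1$ is supported in $\phi(B_{7/8})$ and $u_2$ vanishes on $\phi(B_{3/4})$.

To treat $u_1$, put $a=\phi^{-1}(0)$ and note that
\[
\Psi(\phi(\zeta),\phi(z))=\Psi(\zeta,z)\,\frac{1-\langle z,a\rangle}{1-\langle\zeta,a\rangle}.
\]
So, in the coordinates given by $\phi$, the form $Ku_1$ is obtained from one fixed integral operator, composed on both sides with multiplication by functions whose derivatives are bounded independently of $\phi$. This operator has a singularity of Bochner--Martinelli type, and hence has order $-1$. By the Schauder estimates it maps compactly supported $C^{l,1/2}$ forms to $C^{l+1,1/2}$ forms. This gives the required bound for $u_1$.

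To treat $u_2$, let $\zeta\notin\phi(B_{3/4})$ and $z=\phi(z')$, and put
\[
h:=\Big(\frac{1-|z_0|^2}{|1-\langle z_0,\zeta\rangle|}\Big)^{1/2}\le\sqrt2 .
\]
We measure the $\zeta$-part of the kernel in the Kobayashi metric at $\zeta$. Choose an automorphism $\psi$ with $\psi(\zeta)=0$. The map $z'\mapsto w=\psi(\phi(z'))$ stays uniformly away from $0$ for $|z'|\le1/2$. Its derivatives of positive order are $O(\Lambda(\zeta,z_0)^{1/2})=O(h)$, because $1-|w|^2=\Lambda(\zeta,z)$. By invariance and \eqref{smooth}, the coefficients of $\mathsf k$ are thus bounded, and their $z'$-derivatives of positive order are $O(h)$.

Next, $\Psi$ is holomorphic in $z$, and the length of $d_z\log\Psi$ in the Kobayashi metric satisfies
\[
|d_z\log\Psi|^2=\frac{(1-|z|^2)(|\zeta|^2-|\langle z,\zeta\rangle|^2)}{|1-\langle z,\zeta\rangle|^2}\le\frac{2(1-|z|^2)}{|1-\langle z,\zeta\rangle|}.
\]
The right side is $O(h^2)$ on $\phi(B_{3/4})$. Hence, for $|z'|\le1/2$, the $z'$-derivatives of $\Psi^{m+n}\mathsf k$ of orders $1,2,3$ are $O(|\Psi(\zeta,z_0)|^{m+n}h)$. We integrate against the invariant volume $(1-|\zeta|^2)^{-n-1}dV$ and use \cite[Proposition 1.4.10]{Ru}:
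\[
\|\phi^*dKu_2\|_{C^2(\overline{B_{1/2}})}\le C\|u\|_0(1-|z_0|^2)^{1/2}\int_{\B^n}\frac{(1-|\zeta|^2)^{m-1}\,dV}{|1-\langle z_0,\zeta\rangle|^{m+n+1/2}}\le C\|u\|_0 .
\]
Thus $dK$ is bounded.

Finally, let $u\in\mathcal B_1$ and apply \eqref{koppelman} to $\rho_t^*u$. The forms $\rho_t^*u$ and $\rho_t^*\dbar u$ are uniformly bounded in the Kobayashi metric, and they converge locally uniformly as $t\to1$. By dominated convergence, \eqref{koppelman} holds for $u$.
\end{proof}

Let $\pi$ denote the projection of $q$-forms onto their $(0,q)$-part. On forms of degree at least $2$ define
\[
P:=(I-\pi)T-\partial K\pi T .
\]

\begin{lemma}\label{homotopy}
The operator $P$ is bounded on $\mathcal B_0$ and on $\mathcal B_1$, and $\pi P=0$. If $\eta\in\mathcal B_1$ is a $2$-form with $\pi\eta=0$, then $dP\eta+Pd\eta=\eta$.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. Put $u=\pi T\eta$. Applying $\pi$ to $dT\eta+Td\eta=\eta$ gives $\pi Td\eta=-\dbar u$. Hence
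\begin{align*}
dP\eta+Pd\eta&=\eta-du-d\partial Ku+\dbar u+\partial K\dbar u\\
&=\eta-\partial\big(u-\dbar Ku-K\dbar u\big)=\eta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bloch}]
A form with values in the Lie algebra $\mathfrak u(N,1)$ can be written as
\[
A=\begin{pmatrix}\kappa&\theta\\ \theta^*&\nu\end{pmatrix},
\]
where $\kappa,\nu,\theta$ take values in $\mathfrak u(N)$, $i\R$, $\C^N$. Call $A$ \emph{admissible} if $\pi\theta=0$. If $A$ is an admissible $1$-form, then $A\wedge A=\frac12[A,A]$ is an admissible $2$-form, because its upper right entry is $\kappa\wedge\theta+\theta\wedge\nu$.

Let $\mathcal P$ act as the real operator $T$ on $\kappa$ and $\nu$, and as $P$ on $\theta$. By Lemmas~\ref{radial} and \ref{homotopy}, $\mathcal P$ is bounded on $\mathcal B_0$ and on $\mathcal B_1$, its values are admissible, and $d\mathcal P+\mathcal Pd=I$ on admissible $2$-forms in $\mathcal B_1$.

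Let $A_0$ be the closed admissible $1$-form with $\theta=df$ and $\kappa=0$, $\nu=0$. If $\|f\|$ is small, the contraction principle gives an admissible $1$-form $A\in\mathcal B_1$ with
\[
A=A_0-\mathcal P(A\wedge A),\qquad\|A-A_0\|_1\le C\|f\|^2 .
\]
Its curvature $\Omega=dA+A\wedge A$ belongs to $\mathcal B_0$ and satisfies
\[
\Omega=A\wedge A-d\mathcal P(A\wedge A)=\mathcal P\,d(A\wedge A)=\mathcal P(\Omega\wedge A-A\wedge\Omega).
\]
Thus $\|\Omega\|_0\le C\|f\|\,\|\Omega\|_0$, and so $\Omega=0$ if $\epsilon_0$ is small.

By the Frobenius theorem there is a $C^2$ map $\gamma:\B^n\to U(N,1)$ with $\gamma^{-1}d\gamma=A$. The group $U(N,1)$ acts on $\B^N$ by automorphisms, and we set $F(z):=\gamma(z)\cdot0$. Since
\[
\gamma(z)^{-1}\cdot F(z+v)=\theta_z(v)+o(|v|),
\]
the differential $dF_z$ is $\theta_z$ followed by a complex linear isometry from $\C^N$ onto $T_{F(z)}\B^N$. As $\theta$ has type $(1,0)$, the map $F$ is holomorphic. Its singular values are those of $\theta$, and $\|\theta-df\|_0\le C\|f\|^2$.
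\end{proof}

\section{The proof of Theorem~\ref{main}}

Throughout this section,
\[
a:=n-j+1,\qquad b:=N-j+1 .
\]
The main point of part (1) is the following zero--one law.

\begin{proposition}\label{zero-one}
If $ab\le n$ and $F:\B^n\to\B^N$ is holomorphic, then $\inf_z\lambda_j(F,z)$ is either $0$ or $1$.
\end{proposition}

\begin{proof}
Suppose that $c:=\inf_z\lambda_j(F,z)$ lies in $(0,1)$.

\medskip
{\sl Step 1. An extremal map.}
\smallskip

Let $\mathcal H$ be the set of holomorphic maps $H:\B^n\to\B^N$ with $H(0)=0$ and $\lambda_j(H,\cdot)\ge c$. It is non-empty, compact, and stable under recentering. Fix an even integer $p$ with $ac^p<1$, let $\|\cdot\|_p$ be the Schatten $p$-norm of matrices, and put
\[
\Phi(H,z):=\Big(\sum_{i\ge j}\lambda_i(H,z)^p\Big)^{1/p}.
\]
By the Eckart--Young--Mirsky theorem, $\Phi(H,z)$ is the $\|\cdot\|_p$-distance from $g_{H(z)}^{1/2}H'(z)g_z^{-1/2}$ to the matrices of rank less than $j$.

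Let $\mu$ be the minimum of $\Phi(H,0)$ over $\mathcal H$. Then $c\le\mu\le a^{1/p}c<1$ and, by recentering,
\begin{equation}\label{minimal}
\Phi(H,z)\ge\mu\qquad\text{for all }H\in\mathcal H,\ z\in\B^n .
\end{equation}
Among the maps with $\Phi(H,0)=\mu$, choose $H_*$ so that the Hilbert--Schmidt norm $\|H_*'(0)\|_2$ is maximal. After unitary changes of coordinates, $L:=H_*'(0)$ is a rectangular diagonal matrix with entries $\lambda_1\ge\lambda_2\ge\cdots$, where $0<\lambda_j\le\mu<1$. Let $e$ be the number of entries equal to $1$. Then $0\le e\le j-1<n$, and
\[
L=\diag(I_e,M_0),\qquad\|M_0\|_{\rm op}<1 .
\]

Write $z=(x,y)\in\C^e\times\C^{n-e}$. Let $H\in\mathcal H$ be any map with $H'(0)=L$, and write $H=(H_1,H_2)\in\C^e\times\C^{N-e}$. By \eqref{schwarz}, $H(x,0)=(x,0)$. At $(x,0)$ the semipositive form $g-H^*g$ vanishes on $\C^e\times\{0\}$, so this subspace lies in its kernel. Since $g_{(x,0)}$ is block diagonal, it follows that $\partial_yH_1(x,0)=0$. Thus, locally near $\{y=0\}$,
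\begin{equation}\label{normal}
H_1=x+O(|y|^2),\qquad H_2=O(|y|),\qquad\partial_xH_2=O(|y|).
\end{equation}
Put $M_H:=\partial_yH_2$. By \eqref{metric}, the singular values of $H$ at $(x,0)$ are $1$, repeated $e$ times, followed by the Euclidean singular values of $M_H(x,0)$.

For a block matrix $Y=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with $\delta$ of size $b\times a$ and $\alpha$ square and invertible, let $S(Y):=\delta-\gamma\alpha^{-1}\beta$ be the Schur complement. (If $\alpha$ is empty, $S(Y)=Y$.) Subtracting $S(Y)$ from the block $\delta$ lowers the rank of $Y$ to the size of $\alpha$. We apply $S$ both to matrices near $L$ and to matrices near $M_0$. Let
\[
R:=S(L)=S(M_0)=\diag(\lambda_j,\lambda_{j+1},\dots),\qquad\|R\|_p=\mu .
\]

For a $b\times a$ matrix $Y$ put
\[
\ell(Y):=\mu^{-p}\sum_i\lambda_{j-1+i}^{p-1}Y_{ii},\qquad Y^\perp:=Y-\ell(Y)R .
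\]
Then $\ell(R)=1$, so $Y^\perp$ lies in $\ker\ell$, a space of dimension $ab-1$. The function $\log\|\cdot\|_p$ is smooth near $R$, and its differential at $R$ is $\Re\ell$. By homogeneity there is $C_0>0$ such that, for $Y$ near $R$,
\begin{equation}\label{taylor}
\log\|Y\|_p\le\log\mu+\log|\ell(Y)|+C_0|Y^\perp|^2 .
\end{equation}
Here and below $|\cdot|$ is the Euclidean norm. Finally, define
\[
\Sigma_H(z):=S(M_H(z))^\perp\in\ker\ell .
\]
This map is holomorphic near every point where $M_H=M_0$, and it vanishes at such points.

\medskip
{\sl Step 2. There is $C_1>0$, depending only on $L$ and $p$, such that every $H\in\mathcal H$ with $H'(0)=L$ satisfies}
\begin{equation}\label{local}
|y|^2\le C_1|\Sigma_H(z)|^2\qquad\text{\sl in some neighborhood of }0 .
\end{equation}

Put $w=H(z)$ and $S=S(H'(z))$. Let $z''$ be the vector of the last $a$ coordinates of $z$, and $w''$ that of the last $b$ coordinates of $w$. The matrix $H'(z)-\diag(0,S)$ has rank $j-1$. So \eqref{minimal} and \eqref{metric} give
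\begin{align}
\mu&\le\big\|g_w^{1/2}\diag(0,S)\,g_z^{-1/2}\big\|_p\notag\\
&=\Big(\frac{1-|z|^2}{1-|w|^2}\Big)^{1/2}\Big\|\Big(I+\frac{w''w''^*}{1-|w|^2}\Big)^{1/2}S\,(I-z''z''^*)^{1/2}\Big\|_p .\label{barrier}
\end{align}

Let $z\to0$. Since $e\le j-1$, we have $z''=O(|y|)$ and, by \eqref{normal}, $w''=Rz''+o(|y|)$. Hence the last matrix in \eqref{barrier} equals $S+\Delta+o(|y|^2)$, where
\[
\Delta=\tfrac12\big(Rz''(Rz'')^*R-Rz''z''^*\big),\qquad
\ell(\Delta)=\frac1{2\mu^p}\sum_{i\ge j}\lambda_i^p(\lambda_i^2-1)|z_i|^2\le0 .
\]
So the logarithm of its norm is at most $\log\|S\|_p+o(|y|^2)$. Again by \eqref{normal},
\[
\log\frac{1-|z|^2}{1-|w|^2}\le-(|z|^2-|w|^2)=-(|y|^2-|M_0y|^2)+o(|y|^2).
\]
Put $\epsilon=(1-\|M_0\|_{\rm op}^2)/4$. Combining these estimates with \eqref{taylor} and \eqref{barrier}, we obtain, near $0$,
\begin{equation}\label{key}
\epsilon|y|^2\le\log|\ell(S)|+C_0|S^\perp|^2 .
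\end{equation}

Let $t\mapsto z(t)$ be a germ of holomorphic arc with $z(0)=0$ and $y(t)\not\equiv0$. Along this arc $\log|\ell(S)|$ is harmonic, and it vanishes at $t=0$. Averaging \eqref{key} over small circles and comparing leading terms, we find that $\lim_{t\to0}|S^\perp|^2/|y|^2\in[\epsilon/C_0,+\infty]$. By \eqref{normal}, the two off-diagonal blocks $\partial_yH_1$ and $\partial_xH_2$ of $H'$ are $O(|y|)$. Eliminating first the block $\partial_xH_1$, we see that $S=S(M_H)+O(|y|^2)$. Therefore
\begin{equation}\label{arcs}
\lim_{t\to0}|\Sigma_H|^2/|y|^2\ge\epsilon/C_0\qquad\text{along every such arc.}
\end{equation}

Suppose that \eqref{local} fails for $C_1=2C_0/\epsilon$. Consider the closure of the graph of the map $z\mapsto[y:\Sigma_H(z)]$ from $\{y\ne0\}$ to projective space. It is an analytic set, and it contains a point $(0,[u:v])$ with $|v|^2\le|u|^2/C_1$. By the curve selection lemma, this point is the origin of a holomorphic arc in the closure along which $y\not\equiv0$. This contradicts \eqref{arcs}, and Step 2 is proved.

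\medskip
From now on $H=H_*$, $M=M_H$ and $\Sigma=\Sigma_H$. Let
\[
Z:=\{(x,0)\in\B^n:M(x,0)=M_0\}.
\]
This is a closed subset of $\B^n$ containing $0$, and $\Sigma$ is holomorphic near $Z$.

\medskip
{\sl Step 3. In a neighborhood of $Z$ we have}
\begin{equation}\label{global}
|y|^2\le2C_1(1-|x|^2)\,|\Sigma(z)|^2 .
\end{equation}

Let $q=(x_0,0)\in Z$. For $x_0=0$ this follows from Step 2. Otherwise, the involution of $\B^n$ exchanging $0$ and $q$ has the form
\[
\phi_q(x,y)=(\phi(x),-\tau(x)y),\qquad\tau(x)=\frac{(1-|x_0|^2)^{1/2}}{1-\langle x,x_0\rangle},
\]
where $\phi$ is an involution of $\B^e$. Moreover, $\tau(\phi(x))\tau(x)=1$, and $\phi_q$ preserves the function $|y|^2/(1-|x|^2)$; see \cite[Theorem 2.2.2]{Ru}. Let $\psi_q$ be the involution of $\B^N$ given by the same formula, and put $H_q:=\psi_q\circ H\circ\phi_q\in\mathcal H$. By \eqref{normal},
\[
H_q(x,y)=\Big(x+O(|y|^2),\ -\tau(x)^{-1}H_2\big(\phi(x),-\tau(x)y\big)+O(|y|^3)\Big).
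\]
Hence $M_{H_q}=M\circ\phi_q+O(|y|^2)$. It follows that $H_q'(0)=L$ and $\Sigma_{H_q}=\Sigma\circ\phi_q+O(|y|^2)$. Applying Step 2 to $H_q$ and absorbing the error term, we get
\[
\frac{|y|^2}{1-|x|^2}\le2C_1|\Sigma\circ\phi_q|^2
\]
near $0$. This is \eqref{global} near $q$.

\medskip
{\sl Step 4. In a neighborhood of $Z$, the zero set of $\Sigma$ is $Z$.}
\smallskip

Let $q\in Z$ and let $Z'$ be an irreducible component of the germ of $\{\Sigma=0\}$ at $q$. By Step 3, $y=0$ on $Z'$. On $Z'$ we have $S(M)=sR$, where $s=\ell(S(M))$ is holomorphic and $s(q)=1$. The matrix $M-\diag(0,sR)$ has rank $j-1-e$. By the description of the singular values on $\{y=0\}$ in Step 1,
\[
\mu\le\Phi(H,z)\le\|sR\|_p=|s(z)|\,\mu\qquad(z\in Z').
\]
By the minimum modulus principle, $s\equiv1$. So $\Phi(H,\cdot)=\mu$ on $Z'$.

Recentering at the points of $Z'$ and using the maximality of $\|H_*'(0)\|_2$, we obtain $\|M\|_2\le\|M_0\|_2$ on $Z'$, with equality at $q$. The maximum principle for the Euclidean norm gives $M\equiv M_0$ on $Z'$. Thus $Z'\subset Z$.

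\medskip
{\sl Step 5. The contradiction.}
\smallskip

Let $U$ be an open neighborhood of $Z$ on which the conclusions of Steps 3 and 4 hold. Since $\Sigma(0)=0$, there is $C_2>0$ with $|\Sigma(z)|\le C_2|z|$ near $0$. Fix $r<1$ such that
\[
4C_1C_2^2(1-r^2)<1 .
\]
Choose an open set $W\Subset U$ containing the compact set $Z\cap\overline{B_r}$. By Step 4, $|\Sigma|$ has a positive lower bound on $\partial W\cap\overline{B_r}$.

Let $z_0=(0,y_0)$ with $y_0\ne0$ small, and put $\sigma_0=\Sigma(z_0)$. The level set
\[
V:=\{z\in W\cap B_r:\Sigma(z)=\sigma_0\}
\]
does not accumulate on $\partial W$, so it is a closed analytic subset of $B_r$. It contains $z_0$, and at each of its points it has dimension at least
\[
n-(ab-1)\ge1 .
\]
We may assume that $2C_1|\sigma_0|^2\le1/2$. Since $1-|x|^2=1-|z|^2+|y|^2$, inequality \eqref{global} gives
\[
|y|^2\le4C_1|\sigma_0|^2(1-|z|^2)\qquad\text{on }V .
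\]
The maximum principle for $y$ on $V$ now yields
\[
|y_0|^2\le4C_1|\sigma_0|^2(1-r^2)\le4C_1C_2^2(1-r^2)|y_0|^2<|y_0|^2,
\]
which is absurd.
\end{proof}

For part (2) we need Bloch maps of uniform rank at least $j$. We get them from Kazhdan's theorem \cite{Ka} (see also \cite[Chapter VIII]{BW}): for every $n$, the group $\Aut(\B^n)$ contains a torsion-free cocompact arithmetic lattice with non-zero first Betti number.

\begin{lemma}\label{flat}
If $ab>n$, there are a holomorphic map $f:\B^n\to\C^N$ and $c'>0$ such that $\|f\|=1$ and $\lambda_j(f,\cdot)\ge c'$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a lattice as above. By Hodge theory there is a non-zero $\Gamma$-invariant closed holomorphic $1$-form $\alpha$ on $\B^n$. At any given point, the forms $\phi^*\alpha$, $\phi\in\Aut(\B^n)$, span the cotangent space, because $\Aut(\B^n)$ is transitive and its isotropy groups act irreducibly.

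The commensurator of an arithmetic lattice is dense. So we can find $\phi_1,\dots,\phi_m$ in the commensurator of $\Gamma$ such that the $\phi_i^*\alpha$ span the cotangent space at every point of a compact fundamental set for $\Gamma$. These forms are invariant under a normal subgroup $\Gamma'\subset\Gamma$ of finite index. Their $\Gamma$-translates therefore span a finite-dimensional space $E$ of closed $\Gamma'$-invariant holomorphic $1$-forms, and $E$ generates the cotangent space at every point of $\B^n$.

The $N\times n$ matrices of rank less than $j$ form an algebraic set of codimension $ab$. Hence the analytic set
\[
\{(z,\theta)\in\B^n\times E^N:\rank\theta_z<j\}
\]
has dimension $n+\dim E^N-ab<\dim E^N$, and its projection to $E^N$ has measure zero. Choose $\theta$ outside this projection and write $\theta=df$. The functions $\lambda_1(f,\cdot)$ and $\lambda_j(f,\cdot)$ are continuous, positive and $\Gamma'$-invariant. So they are bounded above and below by positive constants, and it remains to rescale $f$.
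\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Proposition~\ref{zero-one}, $\lambda_j(F,\cdot)\equiv1$. If $j=n$, recenter $F$ at any point. Then $F'(0)$ is an isometry, and $F$ is linear by \eqref{schwarz}.

If $j<n$, then $n\ge2$, and Theorem~\ref{equality} gives $N\ge n$. Moreover, $a\ge2$ and $b=N-n+a$, so
\[
2(N-n+2)\le ab\le n .
\]
Hence $N\le2n-2$, and $F$ is a totally geodesic embedding by Theorem~\ref{equality}.

(2) Let $f$ be as in Lemma~\ref{flat}, and apply Theorem~\ref{bloch} to $\epsilon f/2$. For small $\epsilon$ we obtain a holomorphic map $F:\B^n\to\B^N$ with
\[
\lambda_1(F,\cdot)\le\epsilon/2+C\epsilon^2\le\epsilon,\qquad
\lambda_j(F,\cdot)\ge c'\epsilon/2-C\epsilon^2\ge c'\epsilon/4 .\qedhere
\]
\end{proof}

\section{The proof of Corollary~\ref{convex}}

We first determine the constant in case b).

\begin{lemma}\label{gap}
For $n\ge2$ there is $c_n<1$ such that every holomorphic map $H:\B^n\to\B^n$ with $\lambda_1(H,\cdot)\ge c_n$ is an automorphism.
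\end{lemma}

\begin{proof}
Otherwise there are maps $H_k$ which are not automorphisms and satisfy $\lambda_1(H_k,\cdot)\ge1-1/k$. By Theorem~\ref{main}(1) with $j=n$, we can recenter them so that $\lambda_n(H_k,0)\le1/2$. A subsequence converges to a map with $\lambda_1\equiv1$ which is not an automorphism. This contradicts Theorem~\ref{equality}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
We follow the scaling and continuation scheme of \cite[Section 3]{BKZ}. The squeezing function of a smooth bounded strongly convex domain tends to $1$ at the boundary \cite{DFW,KZ}. Thus, if $z_k\to\partial D$, there are injective holomorphic maps $\phi_k:D\to\B^n$ with $\phi_k(z_k)=0$ and $\phi_k(D)\supset B_{r_k}$, where $r_k\to1$. The Kobayashi metrics of the domains $\phi_k(D)$ converge locally uniformly to that of $\B^n$. The same holds for $G$.

First, $F(D)$ is not relatively compact in $G$. Otherwise, choose $z_k$ with $|F(z_k)|\to\sup|F|$. Since $F$ is not constant, $z_k\to\partial D$. A limit of $F\circ\phi_k^{-1}$ is then a holomorphic map $\B^n\to G$ whose norm is maximal at $0$. It is therefore constant, while the lower bound on $dF$ shows that its differential at $0$ is not zero.

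Now let $\{z_k\}$ be any sequence with $F(z_k)\to\partial G$, so that $z_k\to\partial D$. Choose $\phi_k$ as above, and choose $\psi_k:G\to\B^N$ in the same way for the points $F(z_k)$. A subsequence of $\psi_k\circ F\circ\phi_k^{-1}$ converges to a holomorphic map $H:\B^n\to\B^N$ with $H(0)=0$, and $H$ satisfies the same lower bound as $F$. By Theorem~\ref{main} in case a), and by Lemma~\ref{gap} in case b), $N=n$ and $H$ is unitary.

We may assume that $0\in G$. It follows from the preceding paragraph that, for $t<1$ close to $1$ and $U:=G\setminus t\overline G$,
\[
k_G(F(z);dF_z(v))\ge\tfrac12k_D(z;v)\qquad\text{for all }z\in F^{-1}(U),\ v\in\C^n .
\]
Since $D$ is complete hyperbolic, smooth paths in $U$ can be lifted by $F$. So $F:F^{-1}(U)\to U$ is a covering, and $F^{-1}(U)\ne\emptyset$.

As $n\ge2$, the set $U$ is simply connected. Hence $F$ has a holomorphic right inverse $s:U\to D$. By Hartogs' theorem $s$ extends to $G$, and $s(G)\subset D$ by convexity and the maximum principle. By the identity principle, $F\circ s={\sf id}_G$. Then $s\circ F$ is the identity on the open set $s(G)$, and hence on $D$.
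\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} B. Berndtsson, M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no. 3, 91--110.

\bibitem{BW} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BKZ} F. Bracci, \L. Kosi\'nski, W. Zwonek, \emph{Slice rigidity property of holomorphic maps Kobayashi-isometrically preserving complex geodesics}, arXiv:2012.13701.

\bibitem{CM} H.-D. Cao, N. Mok, \emph{Holomorphic immersions between compact hyperbolic space forms}, Invent. Math. 100 (1990), 49--61.

\bibitem{Ch} Ph. Charpentier, \emph{Formules explicites pour les solutions minimales de l'\'equation $\overline\partial u=f$ dans la boule et dans le polydisque de $\C^n$}, Ann. Inst. Fourier 30 (1980), no. 4, 121--154.

\bibitem{CLN} H. Chen, K. Liu, X. Nie, \emph{Rigidity for Schwarz lemmas on K\"ahler manifolds}, arXiv:2612.14664.

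\bibitem{CS} J. A. Cima, T. J. Suffridge, \emph{Boundary behavior of rational proper maps}, Duke Math. J. 60 (1990), 135--138.

\bibitem{DFW} K. Diederich, J. E. Forn\ae ss, E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. 24 (2014), 2124--2134.

\bibitem{Fa} J. J. Faran, \emph{The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. 24 (1986), 15--17.

\bibitem{Fo} F. Forstneri\v c, \emph{Extending proper holomorphic mappings of positive codimension}, Invent. Math. 95 (1989), 31--61.

\bibitem{FL} W. Fulton, R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

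\bibitem{Hu} X. Huang, \emph{On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. 51 (1999), 13--33.

\bibitem{HJX} X. Huang, S. Ji, D. Xu, \emph{Several results for holomorphic mappings from $\B^n$ into $\B^N$}, Contemp. Math. 368 (2005), 267--292.

\bibitem{Ka} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977), 235--248.

\bibitem{KZ} K.-T. Kim, L. Zhang, \emph{On the uniform squeezing property of bounded convex domains in $\C^n$}, Pacific J. Math. 282 (2016), 341--358.

\bibitem{KM} V. Koziarz, N. Mok, \emph{Nonexistence of holomorphic submersions between complex unit balls equivariant with respect to a lattice and generalizations}, Amer. J. Math. 132 (2010), 1347--1363.

\bibitem{Kr} D. Kraus, \emph{Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature}, Proc. Lond. Math. Soc. 106 (2013), 931--956.

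\bibitem{Liu} K. Liu, \emph{Geometric height inequalities}, Math. Res. Lett. 3 (1996), 693--702.

\bibitem{Mok} N. Mok, \emph{On singularities of generically immersive holomorphic maps between complex hyperbolic space forms}, in: Complex and Differential Geometry, Springer, 2011.

\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\end{thebibliography}

\end{document}
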